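\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\FC{\mathcal{FC}}
\def\pmax{\overline p}
\def\pmin{\underline p}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Stochastic SQG and mSQG equations with transport noises: the critical scaling limit of white noise solutions and its optimal rate}
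\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo and Zhu proved that white noise solutions of the modified Surface Quasi-Geostrophic equation with smoothing parameter $\eps\in(0,1]$ and transport noise converge, for a particular family of noises, to the dissipative equation driven by space-time white noise. We extend this limit to the SQG equation, $\eps=0$, for noises slightly rougher than Lipschitz, and we characterize the noise coefficients for which it holds. We also prove a rate of convergence which is uniform in time. For the noises of Luo and Zhu, and for their rough analogues when $\eps=0$, this rate is optimal. The proofs rest on a coercivity estimate for the transport noise on every Wiener chaos and on a gain of regularity for the critical Kolmogorov equation.
\end{abstract}

\section{Introduction}

On the torus $\T^2=\R^2/\Z^2$ we study the modified Surface Quasi-Geostrophic (mSQG) equation with transport noise
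\begin{equation}\label{transport}
\d\xi+u\cdot\nabla\xi\,\d t+\sqrt2\sum_{k\in\Z^2_0}\theta_k\,\sigma_k\cdot\nabla\xi\circ\d W^k_t=0,\qquad u=\lambda\nabla^\perp(-\Delta)^{-(1+\eps)/2}\xi .
\end{equation}
Here $\lambda>0$ is a coupling constant and $\Z_0^2=\Z^2\setminus\{0\}$. The value $\eps=1$ gives the 2D Euler equation, and $\eps=0$ the SQG equation. The fields $\sigma_k$ and the Brownian motions $W^k$ are defined in Section \ref{sec-prelim}. The sequence $\theta$ is always real and radially symmetric, with $\|\theta\|_{\ell^2}=1$. The law $\mu$ of the zero-mean white noise, carried by $H^{-1-}=\cap_{s<-1}H^s(\T^2)$, is formally invariant.

Take $\lambda=1$, $\eps\in(0,1]$ and $\theta^N_k$ proportional to $|k|^{-\gamma}{\bf 1}_{\{|k|\le N\}}$ with $\gamma\in(1/2,1]$. Extending the result of Flandoli and Luo \cite{FL} for $\eps=1$, Luo and Zhu \cite[Theorem 1.2]{LZ} showed that white noise solutions of \eqref{transport} converge in law to the stationary solution of
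\begin{equation}\label{limit}
\d\xi+u\cdot\nabla\xi\,\d t=\Delta\xi\,\d t+\nabla^\perp\cdot\d\zeta_t,\qquad u=\lambda\nabla^\perp(-\Delta)^{-(1+\eps)/2}\xi,
\end{equation}
where $\zeta=\sum_k\sigma_kW^k$. Their proof is by compactness and gives no rate. The SQG equation is left out for two reasons: at $\eps=0$ the nonlinear term is not in $L^2(\mu)$, and \eqref{limit} is scaling critical.

To state our results we introduce a few quantities attached to $\theta$. The letters $K,K',M$ always denote elements of $\{1,2,4,\dots\}$. Set
$$\Omega_\theta(K)=\sum_k\theta_k^2\min(|k|,K)^2 .$$
Then $\Omega_\theta$ is nondecreasing, and $\Omega_\theta(K)/K^2$ decreases from $1$ to $0$. Let $K_\theta$ be the largest $K$ with $\Omega_\theta(K)\ge K^2/2$, and put
$$\rho_\beta(\theta)=\sum_k\frac{\theta_k^2}{|k|^\beta},\qquad \tau_\eps(\theta)=\sum_{K>K_\theta}\frac{K^{-2\eps}}{\Omega_\theta(K)} .$$
If $\eps>0$, then $\tau_\eps(\theta)$ is always finite. If $\eps=0$, it is finite as soon as $\Omega_\theta(K)\gtrsim(\log K)^{1+a}$ for some $a>0$. For the Kraichnan noise $\theta_k\propto|k|^{-1-\alpha}$, $\alpha\in(0,1)$, it is finite when $\alpha<1+\eps$.

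White noise solutions of \eqref{transport} and energy solutions of \eqref{limit} are defined in Section \ref{sec-def}, on a time interval $[0,T]$. For $\eps>0$ they include the solutions considered in \cite{LZ}.

\begin{theorem}[Existence]\label{thm-existence}
Let $\eps\in(-1,1]$ and $\tau_\eps(\theta)<\infty$. Then \eqref{transport} has a white noise solution.
\end{theorem}

For a sequence of parameters $(\eps_N,\theta^N)$ we use the condition
\begin{equation}\label{H}
\lim_{M\to\infty}\ \sup_N\sum_{K\ge M}\frac{K^{-2\eps_N}}{\Omega_{\theta^N}(K)}=0 .
\end{equation}
It holds automatically if $\inf_N\eps_N>0$.

\begin{theorem}[Scaling limit]\label{thm-limit}
Let $\eps\in[0,1]$ and $\lambda>0$. Equation \eqref{limit} has an energy solution $\xi$, which is unique in law and stationary. Let $\eps_N\to\eps$ in $[0,1]$, assume \eqref{H}, and let $\xi^N$ be any white noise solution of \eqref{transport} with parameters $(\eps_N,\theta^N)$. Then $\xi^N\to\xi$ in law in $C([0,T];H^{-1-})$ if and only if $\theta^N_k\to0$ for every $k$.
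\end{theorem}

Let $\FC$ be the set of real $C_b^\infty$ functions of finitely many Fourier coefficients. We measure the error on observables
\begin{equation}\label{observable}
\Phi(\xi)=f_0(\xi_{t_0})\cdots f_n(\xi_{t_n}),\qquad f_i\in\FC,\quad 0\le t_0\le\dots\le t_n\le T .
\end{equation}

\begin{theorem}[Rate of convergence]\label{thm-rate}
Let $\xi^\theta$ be a white noise solution of \eqref{transport} and $\xi$ the energy solution of \eqref{limit}.
\begin{itemize}
\item[\rm(i)] If $\eps\in[0,1]$ and $\beta=\min(1,1/\lambda)$, then
$$|\E\Phi(\xi^\theta)-\E\Phi(\xi)|\le C\big(\rho_\beta(\theta)+\tau_\eps(\theta)^{\beta/2}\big),$$
where $C$ depends only on $\lambda$ and $f_0,\dots,f_n$.
\item[\rm(ii)] If $\eps\in(0,1]$ and $\beta\in(0,2)$, then $|\E\Phi(\xi^\theta)-\E\Phi(\xi)|\le C\rho_\beta(\theta)$, where $C$ depends also on $\eps$ and $\beta$.
\end{itemize}
In particular the constants do not depend on $\theta$, $T$ or the times $t_i$.
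\end{theorem}

Now fix $\gamma\in(0,1]$, $\alpha\in(0,1)$ and $b\in[0,1]$, and let
\begin{equation}\label{family}
\vartheta^N_k=\begin{cases}|k|^{-\gamma},&|k|\le N,\\ b\,|k|^{-\gamma}(N/|k|)^{1+\alpha-\gamma},&|k|>N,\end{cases}
\qquad \delta_N=\|\vartheta^N\|_{\ell^2}^{-2},\qquad\theta^N=\delta_N^{1/2}\vartheta^N .
\end{equation}
Thus $\delta_N\asymp N^{2\gamma-2}$ if $\gamma<1$, and $\delta_N\asymp1/\log N$ if $\gamma=1$. The noises of \cite{LZ} correspond to $b=0$.

\begin{theorem}[Optimal rate]\label{thm-optimal}
Assume either that $\eps\in(0,1]$, or that $\eps=0$, $b>0$ and $2-2\gamma<\min(1,1/\lambda)$. Let $\xi^N$ be any white noise solutions of \eqref{transport} with the coefficients \eqref{family}. Then
$$|\E\Phi(\xi^N)-\E\Phi(\xi)|\le C\delta_N$$
for every $\Phi$ as in \eqref{observable}, uniformly in $T$ and the $t_i$. Moreover, there is such a $\Phi$, with $n=1$, for which
$$\liminf_{N\to\infty}\delta_N^{-1}|\E\Phi(\xi^N)-\E\Phi(\xi)|>0 .$$
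\end{theorem}

For $\lambda=1$ the condition on $\gamma$ at $\eps=0$ reads $\gamma\in(1/2,1]$, which is the whole range considered in \cite{LZ}.

Two questions remain open here. First, if $\eps=0$ and the noise has finitely many modes, then $\tau_0=\infty$ and we do not construct solutions. For such noises we reach the SQG limit only along $\eps_N\downarrow0$, see Remark \ref{rem-ext}. Second, for $\eps<0$ the equation \eqref{limit} is supercritical. There we obtain subsequential limits, and show that they agree up to an error $e^{-c/|\eps|}$ (Propositions \ref{prop-closure} and \ref{prop-super}), but we do not prove that they coincide.

We comment on related work. Luo, Tang and Teng \cite{LTT} recently proved the white noise scaling limit for the Euler equation with L\'evy transport noise, assuming $\|\theta^N\|_{\ell^\infty}\to0$. Rates are known for square integrable data, where the limit is deterministic; see \cite{FGL}, and \cite{LT} for mSQG with rough noise. We are not aware of a published rate in the white noise regime. Uniqueness of energy solutions to the critical SQG equation is due to Gr\"afner, see \cite{GPP} and the references there. It is a by-product of our estimates and we do not claim it as new.

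Our proofs use the It\^o trick of Gubinelli and Jara \cite{GJ}, and weights in the number operator as in \cite{SVY,GP}. There are three further ingredients.
\begin{itemize}
\item The degenerate generator of the transport noise is bounded below on every Wiener chaos (Proposition \ref{prop-coercive}). An inequality of diamagnetic type reduces this to a Hardy inequality on the Fourier lattice, which we prove by an expansion argument in the style of Margulis \cite{Ma}. Related lattice inequalities were used for the spectrum of a passive scalar in \cite{LTZ,Ro}.
\item The Kolmogorov equation of \eqref{limit} gains regularity beyond the energy space, even at $\eps=0$ (Proposition \ref{prop-Kol}). This is in the spirit of Meyers' estimate for elliptic equations.
\item Using the forward and the backward equation together squares the error given by the It\^o trick (Proposition \ref{prop-two}). No Markov property or uniqueness for \eqref{transport} is needed.
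\end{itemize}

Section \ref{sec-exist} contains the coercivity estimate and the construction of solutions. Section \ref{sec-Kol} treats the Kolmogorov equation, and Section \ref{sec-limit} proves Theorems \ref{thm-limit}--\ref{thm-optimal}. Two operator bounds are proved in the appendix.

\section{Existence of white noise solutions to \eqref{transport}}\label{sec-exist}

\subsection{Preliminaries}\label{sec-prelim}

Let $e_k(x)=e^{2\pi{\rm i}k\cdot x}$ and $k^\perp=(k_2,-k_1)$. Choose $a_k=\pm k^\perp/|k|$ with $a_{-k}=a_k$, and set $\sigma_k=a_ke_k$. The complex Brownian motions satisfy $\overline{W^k}=W^{-k}$ and $[W^k,W^l]_t=2t\delta_{k,-l}$. Since $\theta_{j^\perp}=\theta_j$, we have $\sum_j\theta_j^2(a_j\cdot k)^2=|k|^2/2$. Frequency indices run over $\Z_0^2$, and terms with a zero index are dropped.

Write $z_k(\xi)=\<\xi,e_{-k}\>$, and let $\cP$ be the set of polynomials in finitely many $z_k$. For functionals of $\xi$, the symbols $\|\cdot\|$ and $\<\cdot,\cdot\>$ refer to $L^2(\mu)$. The operator $D_k=\partial/\partial z_k$ has adjoint $D_k^*=z_k-D_{-k}$, and $[D_k,D_l^*]=\delta_{k,l}$. Set
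$$\cN=\sum_kD_k^*D_k,\qquad\Lambda=\Big(\sum_k|k|^2D_k^*D_k\Big)^{1/2},\qquad\cL_0=-4\pi^2\Lambda^2 .$$
Then $\cL_0$ generates the linear part of \eqref{limit}. The Wick monomials $D^*_{k_1}\cdots D^*_{k_n}1$ form an orthogonal basis, on which $\cN=n$ and $\Lambda^2=\sum_i|k_i|^2$. Hence $D_k\Lambda^2=(\Lambda^2+|k|^2)D_k$ and
\begin{equation}\label{Fock}
\sum_{p,q}\|D_pD_qF\|^2\le\|\cN F\|^2,\qquad\sum_{p,q}|p|^2|q|^2\|D_pD_qF\|^2\le\|\Lambda^2F\|^2 .
\end{equation}
Let $\Delta_K={\bf 1}_{[K,2K)}(\Lambda)$ and $P_M={\bf 1}_{[0,M)}(\Lambda)$. The range of $P_M$ is a finite dimensional subspace of $\cP$. We use the notation
$$\|F\|_\sigma=\|(1+\cN)^2\Lambda^\sigma F\|,\qquad\|H\|_*^2=\sum_K\Omega_\theta(K)^{-1}\|\cN^{1/2}\Delta_KH\|^2,$$
the latter for $H$ of zero mean.

\medskip\noindent\emph{The noise.} The derivative along the vector field $\xi\mapsto-\sigma_j\cdot\nabla\xi$ is
$$A_j=-2\pi{\rm i}\sum_k(a_j\cdot k)z_{k-j}D_k=-2\pi{\rm i}B_{-j},\qquad B_j=\sum_k(a_j\cdot k)D^*_{k+j}D_k .$$
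Indeed, $\sum_k(a_j\cdot k)D_{j-k}D_k=0$ by the substitution $k\mapsto j-k$. On $\cP$ we have $B_j^*=B_{-j}$. Commuting the $D_k$ to the right, the generator $\cS=2\sum_j\theta_j^2A_{-j}A_j$ of the noise becomes
$$\cS=\cL_0+\cR,\qquad\cR=\sum_j\theta_j^2\cR_j,\qquad\cR_j=-8\pi^2\sum_{p,q}(a_j\cdot p)(a_j\cdot q)D^*_{p+j}D^*_{q-j}D_pD_q .$$
In particular,
\begin{equation}\label{Rzz}
\cR(z_pz_q)=-16\pi^2\sum_j\theta_j^2(a_j\cdot p)(a_j\cdot q)D^*_{p+j}D^*_{q-j}1 .
\end{equation}

\noindent\emph{The drift.} The derivative along $-u\cdot\nabla\xi$ is $\cG=\sum_{p,q}c(p,q)z_pz_qD_{p+q}$, where
$$c(p,q)=\tfrac\lambda2(2\pi)^{1-\eps}(p^\perp\cdot q)\big(|p|^{-1-\eps}-|q|^{-1-\eps}\big).$$
If $p+q+r=0$, then $c(p,q)+c(q,r)+c(r,p)=0$. Inserting $z_p=D_p^*+D_{-p}$ and using this identity, we get the decomposition (cf.\ \cite[Section 4.1]{LZ})
$$\cG=\cG_+-\cG_+^*,\qquad\cG_+=\sum_{p,q}c(p,q)D_p^*D_q^*D_{p+q}.$$
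For $F\in\cP$ we regard $\cG F$ as a formal series of Wick monomials. Let $\cG^m$ be the operator obtained by keeping only the terms with $|p|,|q|,|p+q|\le m$; it has the same decomposition. If $m$ exceeds the frequencies in $F$, then $\cG^mF$ consists of those monomials of $\cG F$ whose frequencies are all at most $m$.

From now on $l=p+q$, $\pmax=\max(|p|,|q|)$ and $\pmin=\min(|p|,|q|)$. We also put $\eps_-=\max(-\eps,0)$ and $\lambda_M=\lambda(2\pi M)^{\eps_-}$, so that $\lambda_M=\lambda$ when $\eps\ge0$. We have $|p^\perp\cdot q|\le\pmin\,|l|$ and $1-(\pmin/\pmax)^{1+\eps}\le\max(1,1+\eps)|l|/\pmax$. Since $1+\eps\le(2\pi)^\eps$ for $\eps\ge0$, this gives
\begin{equation}\label{c-bound}
|c(p,q)|\le\pi\lambda(2\pi)^{\eps_-}\,\pmin^{-\eps}\,|l|^2/\pmax .
\end{equation}
For fixed $l$, the number of pairs with $\pmax\le r$ is at most $8r^2$, and it is zero if $r<|l|/2$. So for $\phi$ decreasing to zero,
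\begin{equation}\label{count}
\sum_{p+q=l}\phi(\pmax)\le-8\int_{|l|/2}^\infty r^2\phi'(r)\,\d r .
\end{equation}

The next two lemmas are proved in the appendix. In both, $s\in(0,1)$ and $C$ depends only on $s$.

\begin{lemma}\label{lem-G}
If $F=P_MF$, then $\|P_M\cG F\|\le C\lambda_MM^2\|(1+\cN)F\|$ and
$$\|\cN^{1/2}\Delta_K\cG F\|\le CM^{1-s}\|F\|_{1+s}\times\begin{cases}\lambda_M,&M\le K\le4M,\\ \lambda K^{-\eps},&K\ge8M .\end{cases}$$
The same bounds hold for $\cG^m$.
\end{lemma}

\begin{lemma}\label{lem-R}
For $F,v\in\cP$ we have $\|\cR_jF\|\le8\pi^2\|\cN\Lambda^2F\|$ and
\begin{equation}\label{R1}
|\<v,\cR_jF\>|\le C|j|^{-2s}\|v\|_{1+s}\|F\|_{1+s}.
\end{equation}
If $F=P_MF$ and $M\le K_\theta$, then
\begin{equation}\label{R2}
\|\cR_jF\|_*\le C\big(|j|^{-s}+M^{-s}\big)\|F\|_{1+s}.
\end{equation}
\end{lemma}

\subsection{A coercivity estimate for the transport noise}

\begin{lemma}\label{lem-Hardy}
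There is a universal $C$ such that for $j\in\Z_0^2$ and real $f\in\ell^2(\Z^2)$,
$$\sum_k\min(|j|,|k|)^2f(k)^2\le C\big(Q_j(f)+Q_{j^\perp}(f)\big),\qquad Q_j(f):=\sum_k(a_j\cdot k)^2\big(f(k+j)-f(k)\big)^2 .$$
\end{lemma}

\begin{proof}
Write $k=xj+yj^\perp$. Then $\Z^2$ splits into translates of $\Z^2$ in the variable $z=(x,y)$. On each of them it suffices to show that
\begin{equation}\label{Hardy}
\sum_zw(z)f(z)^2\le C\sum_z\Big[y^2\big(f(x+1,y)-f(z)\big)^2+x^2\big(f(x,y+1)-f(z)\big)^2\Big],
\end{equation}
where $w(z)=\min\{1,\max(|x|,|y|)\}^2$. For $z\ne0$ let $n=\lceil\max(|x|,|y|)\rceil$ and
$$\phi_\pm(z)=(x\pm3n,y)\quad\mbox{if }|y|\ge|x|,\qquad\phi_\pm(z)=(x,y\pm3n)\quad\mbox{if }|x|>|y| .$$
The coordinate that was moved has modulus at least $2n$, so it is the larger one. Thus the image determines the case, the sign and $n$. Hence $\phi_+$ and $\phi_-$ are injective with disjoint ranges, and $w=1$ on these ranges. It follows that $\sum_\pm\sum_zw\,(f\circ\phi_\pm)^2\le\sum_zwf^2$. By the triangle inequality,
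$$(\sqrt2-1)^2\sum_zwf^2\le\sum_\pm\sum_zw\,(f-f\circ\phi_\pm)^2 .$$
On a row $y\ne0$ there are at most $3n$ points with $|x|\le|y|$. Each of them is joined to its two images by edge-disjoint paths of length $3n$. By the Cauchy--Schwarz inequality, these points contribute at most
$$9n^2\min(1,|y|)^2\sum_x\big(f(x+1,y)-f(x,y)\big)^2\le36y^2\sum_x\big(f(x+1,y)-f(x,y)\big)^2 .$$
Columns are treated in the same way, and \eqref{Hardy} follows.
\end{proof}

In the Wick basis, $B_j$ has finitely many nonzero entries in each row and column. So $B_jv$ is defined as a formal series for every $v\in L^2(\mu)$.

\begin{proposition}\label{prop-coercive}
There is a universal $C$ such that for every $\theta$ and every $v\in L^2(\mu)$,
$$\sum_K\Omega_\theta(K)\|\cN^{-1/2}\Delta_Kv\|^2\le C\sum_{j:\,\theta_j\ne0}\theta_j^2\|B_jv\|^2 .$$
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite and that $v$ lies in the $n$-th chaos, $n\ge1$. Identify $v$ isometrically with a symmetric element of $\ell^2((\Z^2)^n)$ which vanishes when one of its arguments is zero. Put $v_k=v(k,\cdot)$ and $f(k)=\|v_k\|$. Let $B_j'$ be the part of $B_j$ that acts on the last $n-1$ variables. For $\theta_j\ne0$,
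$$(B_jv)_{k+j}=(a_j\cdot k)v_k+B_j'v_{k+j},\qquad(B_{-j}v)_k=(a_j\cdot k)v_{k+j}+B_{-j}'v_k .$$
In particular $B_j'v_{k+j}$ and $B_{-j}'v_k$ belong to $\ell^2$.

We claim that $\<v_k,B_j'v_{k+j}\>=\<B'_{-j}v_k,v_{k+j}\>$. Let $\chi_m=\chi(\cdot/m)$, where $\chi$ is Lipschitz, compactly supported and equal to $1$ near the origin. The identity holds with $\chi_mv_k$ in place of $v_k$. The commutator $[B'_{-j},\chi_m]$ is a sum of $n-1$ weighted shifts, whose weights are bounded uniformly in $m$ and tend to zero pointwise. So it tends to zero strongly, and the claim follows.

The terms containing $B'$ therefore cancel in
$$\<v_k,(B_jv)_{k+j}\>-\<(B_{-j}v)_k,v_{k+j}\>=(a_j\cdot k)\big(f(k)^2-f(k+j)^2\big).$$
Applying the Cauchy--Schwarz inequality and dividing by $f(k)+f(k+j)$, we get
$$|a_j\cdot k|\,|f(k+j)-f(k)|\le\max\big\{\|(B_jv)_{k+j}\|,\|(B_{-j}v)_k\|\big\}.$$
Thus $Q_j(f)\le\|B_jv\|^2+\|B_{-j}v\|^2$. Multiply the inequality of Lemma \ref{lem-Hardy} by $\theta_j^2$ and sum over $j$. This gives
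$$\sum_k\Omega_\theta(|k|)f(k)^2\le C\sum_j\theta_j^2\|B_jv\|^2 .$$
By symmetry, the left-hand side equals $\frac1n\sum_{k_1,\dots,k_n}\sum_i\Omega_\theta(|k_i|)\,|v(k_1,\dots,k_n)|^2$. Finally, $\sum_i\Omega_\theta(|k_i|)\ge\Omega_\theta(K)$ whenever $\sum_i|k_i|^2\ge K^2$.
\end{proof}

\subsection{Definition of solutions and of the nonlinear term}\label{sec-def}

In both definitions below, $\xi$ has paths in $C([0,T];H^{-1-})$ and $\xi_t$ has law $\mu$ for every $t$. We also require that for each $F\in\cP$ the limit
$$I_t(F)=\lim_{m\to\infty}\int_0^t\cG^mF(\xi_r)\,\d r$$
exists in probability, uniformly in $t$.

\begin{definition}\label{def-transport}
The pair $(\xi,W)$ is a white noise solution of \eqref{transport} if the following hold.
\begin{itemize}
\item[\rm(a)] For every $t$, the process $(W_r-W_t)_{r\ge t}$ is independent of $\cF_t=\sigma(\xi_r,W_r:r\le t)$, and $(W_r)_{r\le t}$ is independent of $\cF^t=\sigma(\xi_r,W_r-W_t:r\ge t)$.
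\item[\rm(b)] For every $F\in\cP$, the process $I(F)$ has zero quadratic variation and
\begin{equation}\label{Ito}
F(\xi_t)=F(\xi_0)+\int_0^t\cS F(\xi_r)\,\d r+I_t(F)+\sqrt2\sum_j\theta_j\int_0^tA_jF(\xi_r)\,\d W^j_r .
\end{equation}
\end{itemize}
\end{definition}

If $\eps>0$, then $\cG F\in L^2(\mu)$ by Lemma \ref{lem-G}, and by It\^o's formula (b) is equivalent to the weak formulation used in \cite{LZ}. Condition (a) says that the noise is Brownian in both directions of time. The solutions of \cite{LZ} have this property, see \cite[Remark 2.12]{LZ}.

\begin{definition}[cf.\ \cite{GJ}]\label{def-energy}
The process $\xi$ is an energy solution of \eqref{limit} if for every real $F\in\cP$ the process $F(\xi_t)-F(\xi_0)-\int_0^t\cL_0F(\xi_r)\,\d r-I_t(F)$ is a continuous martingale with quadratic variation $8\pi^2\int_0^t\sum_k|k|^2|D_kF(\xi_r)|^2\,\d r$, and the same holds for $(\xi_{T-t})$ with $-\cG^m$ in place of $\cG^m$.
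\end{definition}

To treat both notions at once, for an energy solution we set
$$\cS=\cL_0,\quad\cR=0,\quad\Omega_\theta(K)=K^2,\quad K_\theta=\infty,\quad\rho_\beta=\tau_\eps=0,$$
and let $\cF_t$ and $\cF^t$ be the past and the future of $\xi$.

For a white noise solution, (a) allows backward It\^o integrals, which we denote by $\overleftarrow{\d}W^j$. A backward Riemann sum minus the forward one converges to the covariation, and the covariation can be read off from \eqref{Ito}. Hence for $F\in\cP$,
\begin{equation}\label{covariation}
\int_{t_0}^{t_1}F(\xi_r)\,\overleftarrow{\d}W^j_r-\int_{t_0}^{t_1}F(\xi_r)\,\d W^j_r=2\sqrt2\,\theta_j\int_{t_0}^{t_1}A_{-j}F(\xi_r)\,\d r .
\end{equation}
Apply this to $A_jF$ in \eqref{Ito}. We find that for solutions of either kind, the two expressions
\begin{equation}\label{martingales}
F(\xi_{t_1})-F(\xi_{t_0})-\int_{t_0}^{t_1}(\cS+\cG)F(\xi_r)\,\d r,\qquad F(\xi_{t_0})-F(\xi_{t_1})-\int_{t_0}^{t_1}(\cS-\cG)F(\xi_r)\,\d r
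\end{equation}
are increments of an $(\cF_t)$-martingale and of a backward $(\cF^t)$-martingale, respectively. Here $\int\cG F$ stands for $I(F)$. Both increments have second moment $2(t_1-t_0)\<F,-\cS F\>$.

\begin{proposition}[It\^o trick]\label{prop-trick}
Let $\xi$ be a solution of either kind. Let $H_r$ and $H'_r$ be piecewise continuous in $r$, with zero mean and with values in a finite dimensional subspace of $\cP$. Put $[\![H]\!]^2=\int_0^T\|H_r\|_*^2\,\d r$ and $Z'_t=\int_0^tH'_r(\xi_r)\,\d r$. Then, with a universal $C$,
\begin{align}
\E\sup_{t\le T}\Big|\int_0^tH_r(\xi_r)\,\d r\Big|^2&\le C[\![H]\!]^2,\label{trick1}\\
\Big|\int_0^T\E\big[Z'_rH_r(\xi_r)\big]\,\d r\Big|&\le C[\![H]\!]\,[\![H']\!].\label{trick2}
\end{align}
\end{proposition}

\begin{proof}
Say that $H\in L^2(0,T;L^2(\mu))$ has cost $a$ if
$$\int_{t_0}^{t_1}H_r(\xi_r)\,\d r=(N_{t_1}-N_{t_0})+(\check N_{t_0}-\check N_{t_1})\quad\mbox{for all }t_0\le t_1,$$
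where $N$ is a continuous forward martingale, $\check N$ is a continuous backward martingale, $N_0=\check N_T=0$ and $\E|N_T|^2+\E|\check N_0|^2\le a^2$.

We claim that $H$ is a limit in $L^2(0,T;L^2(\mu))$ of functions of cost $C[\![H]\!]$. We may take $H$ to be a step function and argue on each step, so let $H$ be one polynomial. For an energy solution, add the two expressions in \eqref{martingales} with $F=\cL_0^{-1}H$.

For a white noise solution, consider the convex balanced set $\mathcal C$ of finite sums $\sum_j\theta_jB_jF_j$, where $F_j\in\cP$ and $\sum_j\|F_j\|^2\le C_1^2\|H\|_*^2$. By \eqref{covariation}, an element of $\mathcal C$ has cost $C\sqrt t\,\|H\|_*$ on a step of length $t$. For $v\in L^2(\mu)$,
$$\sup_{H''\in\mathcal C}|\<v,H''\>|=C_1\|H\|_*\Big(\sum_j\theta_j^2\|B_{-j}v\|^2\Big)^{1/2}.$$
By Proposition \ref{prop-coercive} this is at least $|\<v,H\>|$ if $C_1$ is large enough. The Hahn--Banach theorem shows that $H$ lies in the closure of $\mathcal C$, which proves the claim.

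The left-hand sides of \eqref{trick1} and \eqref{trick2} are continuous in $H\in L^2(0,T;L^2(\mu))$. So we may assume that $H$ has cost $a=C[\![H]\!]$, and \eqref{trick1} follows from Doob's inequality. The integral in \eqref{trick2} is the limit of $\sum_i\E[Z'_{r_i}\int_{r_i}^{r_{i+1}}H_r(\xi_r)\,\d r]$ along partitions. Now $Z'_{r_i}$ is $\cF_{r_i}$-measurable and $Z'_T-Z'_{r_{i+1}}$ is $\cF^{r_{i+1}}$-measurable. Hence this sum equals
$$\E[Z'_T\check N_0]-\sum_i\E\big[(Z'_{r_{i+1}}-Z'_{r_i})(\check N_{r_i}-\check N_{r_{i+1}})\big].$$
By the Cauchy--Schwarz inequality and \eqref{trick1} on each subinterval, it is bounded by $Ca[\![H']\!]$.
\end{proof}

By \eqref{trick1}, the integral $\int_0^tH_r(\xi_r)\,\d r$ extends by continuity to all $H$ with $[\![H]\!]<\infty$. Then \eqref{trick2} extends to all such $H'$. If $\tau_\eps(\theta)<\infty$, Lemma \ref{lem-G} shows that $\cG^mF\to\cG F$ in $\|\cdot\|_*$. So $I_t(F)=\int_0^t\cG F(\xi_r)\,\d r$ in this sense.

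\subsection{White noise solutions to \eqref{transport}}

Assume \eqref{H}, with $\eps_N\in(-1,1]$. Lemma \ref{lem-G} gives, for every $F\in\cP$,
\begin{equation}\label{tail}
\omega_m(F):=\sup_N\|(\cG-\cG^m)F\|_*\longrightarrow0\quad\mbox{as }m\to\infty .
\end{equation}

\begin{lemma}\label{lem-tight}
Under \eqref{H}, any sequence $\xi^N$ of white noise solutions is tight in $C([0,T];H^{-1-})$. This remains true if $\cG$ is replaced by $\cG^{m_N}$ in the equation for $\xi^N$.
\end{lemma}

\begin{proof}
Apply \eqref{Ito} to $F=z_k$ and split $\cG=\cG^m+(\cG-\cG^m)$. The drift $(\cS+\cG^m)z_k$ and the density of the quadratic variation have bounded moments of all orders. So the corresponding terms are tight by Kolmogorov's criterion. The remaining term is uniformly small by \eqref{trick1} and \eqref{tail}. Thus each coordinate is tight.

Next take $F=z_k^n$. Lemmas \ref{lem-G} and \ref{lem-R} give $\|\cS F\|+\|\cG F\|_*\le C_n|k|^3$. By \eqref{Ito}, \eqref{trick1} and Doob's inequality, $\E\sup_t|z_k(\xi^N_t)|^{2n}\le C_{n,T}|k|^6$. As $n$ is arbitrary,
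$$\sup_N\E\sum_k|k|^{-2-a}\sup_t|z_k(\xi^N_t)|^2<\infty\quad\mbox{for every }a>0 .$$
Together with the tightness of the coordinates, this proves the lemma.
\end{proof}

This proof and that of Proposition \ref{prop-trick} use only the continuity of the coordinates. The last bound then yields continuity in $H^{-1-}$.

\begin{proof}[Proof of Theorem \ref{thm-existence}]
\emph{Step 1: truncated drift.} Fix $m\le m'$, and let $\Pi_{m'}$ be the projection on the modes $|k|\le m'$. Let $\xi_0\sim\mu$ be independent of $W$. Freeze the modes above $m'$, and let the others solve the Stratonovich equation with drift $\cG^m$ and noise $-\sqrt2\sum_j\theta_j\Pi_{m'}(\sigma_j\cdot\nabla\Pi_{m'}\xi)\circ\d W^j$.

All the vector fields are divergence free and tangent to spheres. So the stochastic flow \cite{Ku} is global and preserves $\mu$ almost surely. Consequently $\xi_t$ has law $\mu$ and is independent of $W$. The future of $\xi$ is a function of $\xi_t$ and of the later increments of $W$, so (a) holds.

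Formula \eqref{Ito} holds with $\cG^m$ and truncated operators $A_j^{m'}$. For fixed $F$, the polynomials $A_j^{m'}F$ and $A_{-j}^{m'}A_j^{m'}F$ are bounded in every $L^p(\mu)$, uniformly in $j$ and $m'$. For fixed $j$ they equal $A_jF$ and $A_{-j}A_jF$ once $m'$ is large. Hence the coordinates of $(\xi,W)$ are tight as $m'\to\infty$.

Pass to a subsequential limit. The marginal laws and the independence in (a) are preserved. The stochastic integrals converge by \cite{KP}, the sums over $j$ having uniformly small tails. The drift converges because $\cS F$ is an $L^2(\mu)$-limit of polynomials and all marginals equal $\mu$. We obtain a white noise solution $(\xi^m,W^m)$ of the equation with drift $\cG^m$.

\emph{Step 2: $m\to\infty$.} By Lemma \ref{lem-tight} we can pass to a limit $(\xi,W)$ in the same way. All other terms of \eqref{Ito} converge, so $\int_0^t\cG^mF(\xi^m_r)\,\d r$ converges jointly with them to some process $I(F)$. Put $J_t=I_t(F)-\int_0^t\cG^{m_0}F(\xi_r)\,\d r$. By \eqref{trick1} and Fatou's lemma,
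$$\E\sup_t|J_t|^2\le CT\omega_{m_0}(F)^2,\qquad\E|J_t-J_r|^2\le C|t-r|\,\omega_{m_0}(F)^2 .$$
Letting $m_0\to\infty$ shows that $I(F)$ is the required limit and has zero quadratic variation.
\end{proof}

\begin{proposition}\label{prop-closure}
Let $\eps_N=\eps\in(-1,1]$. Assume \eqref{H} and $\|\theta^N\|_{\ell^\infty}\to0$. Then every limit point in law of white noise solutions $\xi^N$ is an energy solution of \eqref{limit}. In particular, energy solutions exist.
\end{proposition}

\begin{proof}
We argue as in \cite[Section 3]{LZ}. The operator $\cR=\cS-\cL_0$ is a second order differential operator that annihilates affine functions. Hence $\cR F=\frac12\sum_{p,q}D_pD_qF\,\cR(z_pz_q)$. By \eqref{Rzz} and the equivalence of moments on a finite sum of chaoses, $\|\cR F\|\le C_F\|\theta^N\|_{\ell^\infty}\to0$.

Thus $\cS F\to\cL_0F$. For real $F$, the density $\cS(F^2)-2F\cS F$ of the quadratic variation converges likewise to $8\pi^2\sum_k|k|^2|D_kF|^2$. The martingales in \eqref{martingales} have bounded moments of all orders, so their martingale property and quadratic variation pass to the limit. The nonlinear term is handled as in Step 2 above.

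For the last assertion take $\theta^N_k\propto|k|^{-1-\alpha_N}$ with $\min(1,1+\eps)>\alpha_N\downarrow0$. Then $\Omega_{\theta^N}(K)\gtrsim K^{2-2\alpha_N}$, so the hypotheses hold.
\end{proof}

\section{The Kolmogorov equation}\label{sec-Kol}

We only need the Kolmogorov equation on the finite dimensional range of $P_M$. Define
$$U_t=e^{tP_M(\cL_0+\cG)P_M}P_M,\qquad U_t^*=e^{tP_M(\cL_0-\cG)P_M}P_M .$$
These operators preserve real functions and means. Fix $s$ satisfying one of the conditions
$$\mbox{(A)}\quad0<s\le\tfrac12\ \mbox{ and }\ 2s\lambda_M\le1;\qquad\qquad\mbox{(B)}\quad\eps>0\ \mbox{ and }\ 0<s<1 .$$
From now on, constants may depend on $s$ and $\lambda$, and in case (B) also on $\eps$. They never depend on $M$, $\theta$ or $T$. Put
$$\tn F=\|(1+\cN)^3F\|+\|F\|_s .$$

\begin{proposition}\label{prop-Kol}
We have
\begin{equation}\label{Kol1}
\sup_{t\ge0}\tn{U_tF}^2+\int_0^\infty\|U_tF\|_{1+s}^2\,\d t\le C\tn F^2 .
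\end{equation}
If $\eps\ge0$, $F=P_MF$, $0<s'<s$ and $t\le1$, then
\begin{equation}\label{Kol2}
\int_0^t\|U_rF-F\|_{1+s'}^2\,\d r\le C_F\,t^{1+s-s'} .
\end{equation}
The same estimates hold for $U^*$.
\end{proposition}

\begin{proof}
Let $\cW=(n_0+\cN)^a\Lambda^\sigma$, where $(a,\sigma)$ is $(3,0)$ or $(2,s)$, and $n_0$ is a large constant. Let $\varphi=P_M\varphi$ have zero mean, and put $V=\cW\varphi$. We shall prove that
\begin{equation}\label{dissipative}
{\rm Re}\<\cW\varphi,\cW(\cL_0\pm\cG)\varphi\>\le-\|\Lambda V\|^2+C_0\|\cN^3\varphi\|^2,\qquad\mbox{with $C_0=0$ if $\sigma=0$.}
\end{equation}
The operator $\cL_0$ contributes $-4\pi^2\|\Lambda V\|^2\le-39\|\Lambda V\|^2$. For the drift, introduce the commuting operators
$$X=(\Lambda^2+|p|^2+|q|^2)^{1/2},\qquad Y=(\Lambda^2+|l|^2)^{1/2},\qquad\kappa=\Big(\frac{n_0+\cN+2}{n_0+\cN+1}\Big)^a .$$
They satisfy $X\ge\pmax$, $Y\ge|l|$, $Y^2\le2X^2$ and $X^2-Y^2=-2p\cdot q$. Since $\cG=\cG_+-\cG_+^*$,
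$${\rm Re}\<\cW\varphi,\cW\cG\varphi\>={\rm Re}\sum_{p,q}c(p,q)\big\<D_pD_qV,(E_1+E_2)D_lV\big\>,$$
where
$$E_1=\kappa\big[(X/Y)^\sigma-(Y/X)^\sigma\big],\qquad E_2=(\kappa-\kappa^{-1})(Y/X)^\sigma .$$
Only $|p|,|q|<M$ occur in the sum, so $|c(p,q)|\le\pi\lambda_M|l|^2/\pmax$ by \eqref{c-bound}.

\emph{The term $E_2$.} We have $|E_2|\le Cn_0^{-1/2}(\cN+1)^{-1/2}$. Moreover,
$$\sum_{p,q}\pmax^2\|(\cN+1)^{-1/2}D_pD_qV\|^2\le2\|\Lambda V\|^2,\qquad\sum_{p+q=l}\frac{c(p,q)^2}{\pmax^2}\le C\lambda_M^2|l|^2,$$
the latter by \eqref{count}. By the Cauchy--Schwarz inequality, $E_2$ contributes at most $C\lambda_Mn_0^{-1/2}\|\Lambda V\|^2$. We fix $n_0$ so large that this is at most $\|\Lambda V\|^2$ and that $\kappa\le1.1$. If $\sigma=0$, then $E_1=0$ and \eqref{dissipative} follows.

\emph{The term $E_1$.} Let $\sigma=s$. Suppose that $|E_1|\le1.1\,d(p,q)\,|p||q|X^{-1}$ for some scalar function $d$. Since $X^{-1}D_pD_q=D_pD_q\Lambda^{-1}$, the second bound in \eqref{Fock} shows that $E_1$ contributes at most
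\begin{equation}\label{E1}
1.1\,\|\Lambda V\|\Big(\sum_l\Sigma(l)\|D_lV\|^2\Big)^{1/2},\qquad\Sigma(l)=\sum_{p+q=l}c(p,q)^2d(p,q)^2 .
\end{equation}

In case (A), the inequality $|\sinh(sx)|\le2s|\sinh(x/2)|$ gives
$$\big|(X/Y)^s-(Y/X)^s\big|\le\frac{2s|X-Y|}{\sqrt{XY}}\le\frac{|p||q|}X\cdot\frac{4s\sqrt{X/Y}}{X+Y}.$$
As $X/(X+Y)^2\le1/(X+2Y)$, we may take $d^2=16s^2|l|^{-1}(\pmax+2|l|)^{-1}$. By \eqref{count} and an integration by parts,
$$\sum_{p+q=l}\frac1{\pmax^2(\pmax+2|l|)}\le\frac8{|l|}\Big(\frac25+\log5\Big)<\frac{17}{|l|}.$$
Therefore $\Sigma(l)\le68\pi^2(2s\lambda_M)^2|l|^2\le26^2|l|^2$, and \eqref{E1} is at most $29\|\Lambda V\|^2$.

In case (B), the inequality $|1-x^s|\le|1-x|$ gives
$$\big|(X/Y)^s-(Y/X)^s\big|\le2|p||q|X^{s-2}Y^{-s},$$
so we may take $d=2\pmax^{s-1}|l|^{-s}$. Splitting the sum according to whether $\pmin\le|l|^{1/2}$, and using \eqref{c-bound} and \eqref{count}, we find
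$$\Sigma(l)\le C|l|^{4-2s}\sum_{p+q=l}\pmax^{2s-4}\pmin^{-2\eps}\le C|l|^{2-\eps}.$$
Thus \eqref{E1} is at most $\|\Lambda V\|^2+C\|\cN^{1/2}V\|^2$. For $\iota>0$, separating the spectral regions $\cN\le\iota\Lambda^2$ and $\cN>\iota\Lambda^2$ gives $\|\cN^{1/2}V\|^2\le\iota\|\Lambda V\|^2+C_\iota\|\cN^3\varphi\|^2$. This proves \eqref{dissipative} in both cases.

\emph{Conclusion.} Note that $\cW$ commutes with $P_M$. Apply \eqref{dissipative} to the zero-mean part $\varphi_t$ of $U_tF$. The choice $(3,0)$ bounds $\sup_t\|\cN^3\varphi_t\|^2+\int_0^\infty\|\cN^3\varphi_t\|^2\,\d t$, because $\Lambda\ge1$ on functions of zero mean. The choice $(2,s)$ then gives \eqref{Kol1}.

For \eqref{Kol2} let $\varphi_r=U_rF-F$. It solves the same equation with zero initial value and with the source $P_M(\cL_0+\cG)F$. By Lemma \ref{lem-G} and $s<1$, we have $\|(\cL_0+\cG)F\|_{s-1}\le C_F$. By \eqref{Kol1}, $\|\cN^3\varphi_r\|\le C_F$. So \eqref{dissipative} yields
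$$\|\varphi_t\|_s^2+\int_0^t\|\varphi_r\|_{1+s}^2\,\d r\le C_Ft .$$
Now use $\|\varphi\|_{1+s'}\le\|\varphi\|_s^{s-s'}\|\varphi\|_{1+s}^{1-s+s'}$ and H\"older's inequality.
\end{proof}

We also need the product estimate
\begin{equation}\label{product}
\tn{fF}\le C_f\tn F,\qquad f\in\FC .
\end{equation}
For an integer $a$, the domain of $\cN^a$ is the Gaussian Sobolev space of order $2a$, on which multiplication by $f$ is bounded by the Leibniz rule. Since $\|F\|_1^2=\sum_k|k|^2\|(2+\cN)^2D_kF\|^2$, it is also bounded on the domain of $(1+\cN)^2(1+\Lambda)$. Interpolation gives \eqref{product}.

\section{The scaling limit}\label{sec-limit}

\subsection{Comparison with the Kolmogorov equation}

Let $\xi$ be a solution of either kind, with $\eps\ge-1/2$ and $\tau_\eps<\infty$. Let $M\le K_\theta$, assume (A) or (B), and put
$$\eta=\rho_s+M^{-s}+M^{1-s}\tau_\eps^{1/2}.$$
Recall that $\Omega_\theta(K)\ge\frac12\min(K,K_\theta)^2$. For $\varphi=P_M\varphi$, Lemma \ref{lem-G} and \eqref{R2} give
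\begin{equation}\label{defect}
\|\cR\varphi\|_*+\|(1-P_M)\cG\varphi\|_*\le C\eta\|\varphi\|_{1+s}.
\end{equation}
Also $\|h-P_Mh\|\le\eta\tn h$ for every $h$. All functions in the rest of this section are real.

\begin{proposition}\label{prop-two}
Let $t=t_1-t_0\ge0$ and $\tn g,\tn h<\infty$. There is an $\cF^{t_0}$-measurable random variable $Z$ such that
\begin{equation}\label{onestep}
\E\big[h(\xi_{t_1})-Z\,\big|\,\cF_{t_0}\big]=U_th(\xi_{t_0}),\qquad\|Z\|_{L^2(\P)}\le C\eta\tn h .
\end{equation}
Moreover,
\begin{align}
\big\|\E[g(\xi_{t_0})\,|\,\cF^{t_1}]-U_t^*g(\xi_{t_1})\big\|_{L^2(\P)}&\le C\eta\tn g,\label{backstep}\\
\Big|\E[g(\xi_{t_0})Z]-\int_0^t\<U^*_rg,\cR U_{t-r}h\>\,\d r\Big|&\le C\eta^2\tn g\,\tn h .\label{second}
\end{align}
The integral in \eqref{second} is bounded by $C\rho_{2s}\tn g\,\tn h$.
\end{proposition}

\begin{proof}
For $r\in[t_0,t_1]$ let $\varphi_r=U_{t_1-r}h$ and $\psi_r=U^*_{r-t_0}g$. These are smooth paths in a finite dimensional space of polynomials. Set
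\begin{align*}
H_r&:=(\partial_r+\cS+\cG)\varphi_r=\cR\varphi_r+(1-P_M)\cG\varphi_r,\\
H'_r&:=(-\partial_r+\cS-\cG)\psi_r=\cR\psi_r-(1-P_M)\cG\psi_r,
\end{align*}
and extend both by zero outside $[t_0,t_1]$. By \eqref{defect} and \eqref{Kol1}, $[\![H]\!]\le C\eta\tn h$ and $[\![H']\!]\le C\eta\tn g$.

The martingale properties \eqref{martingales} extend to $\varphi_r$ and $\psi_r$: sum them over a partition and pass to the limit with \eqref{trick1}. The forward one gives \eqref{onestep} with
$$Z=(h-P_Mh)(\xi_{t_1})+\int_{t_0}^{t_1}H_r(\xi_r)\,\d r .$$
With $Z'_r=\int_{t_0}^rH'_{r'}(\xi_{r'})\,\d r'$, the backward one gives
\begin{equation}\label{backid}
\E\big[P_Mg(\xi_{t_0})-Z'_r\,\big|\,\cF^r\big]=\psi_r(\xi_r),
\end{equation}
and \eqref{backstep} follows.

We turn to \eqref{second}, writing $O(\eta^2)$ for terms bounded by its right-hand side. Replacing $g$ by $P_Mg$ changes $\E[g(\xi_{t_0})Z]$ by $O(\eta^2)$. Since $\psi_{t_1}$ is orthogonal to $h-P_Mh$, identity \eqref{backid} gives
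$$\E\big[P_Mg(\xi_{t_0})\,(h-P_Mh)(\xi_{t_1})\big]=\E\big[Z'_{t_1}(h-P_Mh)(\xi_{t_1})\big]=O(\eta^2).$$
For $K\ge M$ we have $\<\psi_r,P_KH_r\>=\<\psi_r,\cR\varphi_r\>$. So \eqref{backid} also gives
$$\E\Big[P_Mg(\xi_{t_0})\int_{t_0}^{t_1}P_KH_r(\xi_r)\,\d r\Big]=\int_{t_0}^{t_1}\<\psi_r,\cR\varphi_r\>\,\d r+\int_{t_0}^{t_1}\E\big[Z'_r\,P_KH_r(\xi_r)\big]\,\d r .$$
The last term is $O(\eta^2)$ by \eqref{trick2}, uniformly in $K$. Letting $K\to\infty$ proves \eqref{second}. The final assertion follows from \eqref{R1} and \eqref{Kol1}.
\end{proof}

For $\Phi$ as in \eqref{observable}, define
$$h_n=f_n,\qquad h_{i-1}=f_{i-1}U_{t_i-t_{i-1}}h_i,\qquad\Phi^{M,\eps}=\int h_0\,\d\mu .$$
The number $\Phi^{M,\eps}$ does not depend on $\theta$ or on the solution. It is continuous in $\eps$, and it depends on the times only through their differences.

\begin{proposition}\label{prop-multi}
We have $|\E\Phi(\xi)-\Phi^{M,\eps}|\le C(\rho_{2s}+\eta^2)$, where $C$ depends on $\Phi$ only through $f_0,\dots,f_n$.
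\end{proposition}

\begin{proof}
Let $X_i=\prod_{i'\le i}f_{i'}(\xi_{t_{i'}})$, $g_0=f_0$ and $g_i=f_iU^*_{t_i-t_{i-1}}g_{i-1}$. By \eqref{Kol1} and \eqref{product}, $\tn{g_i}+\tn{h_i}\le C$. Induction on \eqref{backstep} gives
$$\big\|\E[X_i\,|\,\cF^{t_i}]-g_i(\xi_{t_i})\big\|_{L^2(\P)}\le C\eta .$$
Let $Z_i$ be the variable in \eqref{onestep} for $h_i$ on $[t_{i-1},t_i]$. Telescoping, we get
$$\E\Phi(\xi)-\Phi^{M,\eps}=\sum_{i=1}^n\E[X_{i-1}Z_i].$$
Since $Z_i$ is $\cF^{t_{i-1}}$-measurable, $\E[X_{i-1}Z_i]$ differs from $\E[g_{i-1}(\xi_{t_{i-1}})Z_i]$ by at most $C\eta^2$. Now apply \eqref{second}.
\end{proof}

\subsection{Proofs of the main results}

The inequality $\Omega_\theta(2K_\theta)<2K_\theta^2$ forces $\sum_{|k|<2K_\theta}\theta_k^2>1/2$. Hence for $0<\beta\le2$ and $\eps>0$,
\begin{equation}\label{Ktheta}
K_\theta^{-\beta}\le8\rho_\beta(\theta),\qquad\tau_\eps(\theta)\le\frac C{\eps K_\theta^2}.
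\end{equation}
We shall also use the formula \eqref{Rzz} with $p=-q=j^\perp$. For $h^j=|z_{j^\perp}|^2-1$ and $g^j=|z_{j^\perp+j}|^2-1$ it gives
\begin{equation}\label{positive}
\<g^j,\cR h^j\>\ge16\pi^2|j|^2\theta_j^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-limit}]
Take $s=\frac12\min(1,1/\lambda)$, so that (A) holds for all $M$. Energy solutions exist by Proposition \ref{prop-closure}. For each of them Proposition \ref{prop-multi} reads
\begin{equation}\label{limit-approx}
|\E\Phi(\xi)-\Phi^{M,\eps}|\le CM^{-2s}\quad\mbox{for all }M .
\end{equation}
This determines the finite dimensional distributions and shows that they are stationary.

Suppose that $\theta^N_k\to0$ for every $k$. Then $\rho_\beta(\theta^N)\to0$ for all $\beta>0$. So $K_{\theta^N}\to\infty$ by \eqref{Ktheta}, and $\tau_{\eps_N}(\theta^N)\to0$ by \eqref{H}. For fixed $M$, Proposition \ref{prop-multi} gives
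$$\limsup_N|\E\Phi(\xi^N)-\Phi^{M,\eps}|\le CM^{-2s}.$$
With \eqref{limit-approx} this yields $\E\Phi(\xi^N)\to\E\Phi(\xi)$. Lemma \ref{lem-tight} then gives convergence in law.

Conversely, suppose that $\xi^N\to\xi$ in law, and let $F\in\cP$. By \eqref{martingales}, \eqref{trick1} and \eqref{tail},
$$\Big|\,t^{-1/2}\|F(\xi^N_t)-F(\xi^N_0)\|_{L^2(\P)}-\big(2\<F,-\cS F\>\big)^{1/2}\Big|\le C_{F,m}\sqrt t+C\omega_m(F),$$
uniformly in $N$. The analogous bound holds for $\xi$ and $\cL_0$. All marginals equal $\mu$, so the $L^2(\P)$-norms converge as $N\to\infty$. Letting $t\to0$ and then $m\to\infty$, we find that $\<F,\cR F\>\to0$ as $N\to\infty$. By polarization and \eqref{positive}, $\theta^N_j\to0$ for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rate}]
Take $s=\beta/2$. Then (A) holds in part (i), and (B) holds in part (ii). By \eqref{Ktheta}, it suffices in both parts to prove the bound $C(\rho_{2s}+\tau_\eps^s)$. As $\Phi$ is bounded, we may assume $\tau_\eps\le1$. Let $M$ be the largest dyadic number with $M\le K_\theta$ and $M^2\tau_\eps\le1$. By \eqref{Ktheta},
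\begin{equation}\label{eta}
M^{-2s}\le\eta^2\le C\big(\rho_s^2+\tau_\eps^s\big).
\end{equation}
Jensen's inequality gives $\rho_s^2\le\rho_{2s}$. Now apply Proposition \ref{prop-multi} to $\xi^\theta$ and to $\xi$ with this $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-optimal}]
By assumption we can choose $s$ satisfying (A) or (B), and $s'$, with $1-\gamma<s'<s$. Since $\vartheta^N_k\le|k|^{-\gamma}$, we have $\rho_{2s}\le\rho_{2s'}\le C\delta_N$. By the Cauchy--Schwarz inequality, $\rho_s^2\le\rho_{2s'}\rho_{2s-2s'}=o(\delta_N)$.

Next we estimate $\tau_\eps$. We have $\sum_{|k|<K}(\theta^N_k)^2\le1/2$ for $K\le cN$ if $\gamma<1$, and for $K\le cN^c$ if $\gamma=1$. So $K_{\theta^N}\gtrsim N$ in the first case, and $K_{\theta^N}\gtrsim N^c$ in the second. If $b>0$ and $K\ge N$, then
$$\Omega_{\theta^N}(K)\ge K^2\sum_{|k|\ge K}(\theta^N_k)^2\gtrsim\frac{K^2(N/K)^{2\alpha}}{\log N}.$$
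Using this for $\eps=0$, and \eqref{Ktheta} for $\eps>0$, we obtain $\tau_\eps\lesssim(K_{\theta^N}^{-2}+N^{-2})\log N$. Hence $\tau_\eps^s=o(\delta_N)$. The upper bound now follows from Theorem \ref{thm-rate}.

For the lower bound, choose $M=M_N$ as in \eqref{eta}. Then $M_N\to\infty$ and $\eta^2=o(\delta_N)$. Put
$$\mathcal E_N(g,h)=\E[g(\xi^N_0)h(\xi^N_t)]-\E[g(\xi_0)h(\xi_t)].$$
Applying \eqref{onestep} and \eqref{second} to both processes gives
\begin{equation}\label{expansion}
\mathcal E_N(g,h)=\int_0^t\<U_r^*g,\cR U_{t-r}h\>\,\d r+o(\delta_N)\tn g\,\tn h .
\end{equation}
Take $g=g^j$ and $h=h^j$ with $j=(1,0)$. By \eqref{R1} with exponent $s'$, together with \eqref{Kol2} and \eqref{positive}, the integral is at least
$$t\<g,\cR h\>-C\rho_{2s'}\,t^{1+(s-s')/2}\ge\delta_Nt\big(16\pi^2-Ct^{(s-s')/2}\big)$$
for all large $N$. So $\liminf_N\delta_N^{-1}\mathcal E_N(g,h)>0$ for a small fixed $t$.

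It remains to pass to bounded functions. By \eqref{expansion}, $|\mathcal E_N(g',h')|\le C\delta_N\tn{g'}\,\tn{h'}$ for all $g',h'$. On functions of a fixed finite set of modes, $\tn\cdot$ is dominated by a Gaussian Sobolev norm, for which smooth compactly supported functions are dense. Since $\mathcal E_N$ is bilinear, the lower bound persists when $g$ and $h$ are replaced by close enough elements of $\FC$.
\end{proof}

\begin{remark}\label{rem-ext}\rm
(i) Take \eqref{family} with $b=0$ and $\gamma<1$, and let $\eps_N\to0$ with $\eps_NN^2\to\infty$. By \eqref{Ktheta}, $\tau_{\eps_N}(\theta^N)\to0$, so \eqref{H} holds. Thus the solutions driven by the smooth noises of \cite{LZ} converge to the energy solution of the SQG equation.

(ii) Let $\varrho\in L^1(\mu)$ be any probability density. Under $\varrho(\xi^N_0)\,\d\P$, the process $\xi^N$ solves \eqref{transport} with initial law $\varrho\,\d\mu$. Approximating $\varrho$ in $L^1(\mu)$ by elements of $\FC$ shows that the convergence in Theorem \ref{thm-limit} holds for these initial laws too.
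\end{remark}

Finally we estimate how far apart the limit points in Proposition \ref{prop-closure} can be when $\eps<0$.

\begin{proposition}\label{prop-super}
Let $\eps\in(-1,0)$, and let $\xi,\xi'$ be energy solutions of \eqref{limit}. Then
$$|\E\Phi(\xi)-\E\Phi(\xi')|\le Ce^{-c/|\eps|},$$
where $c>0$ depends only on $\lambda$, and $C$ only on $\lambda$ and $f_0,\dots,f_n$.
\end{proposition}

\begin{proof}
We may assume $|\eps|\le1/4$. Let $M$ be the largest dyadic number with $(2\pi M)^{|\eps|}\le2$, and let $s=\frac12\min(1,1/(2\lambda))$. Then (A) holds. By Proposition \ref{prop-multi}, the difference is at most $CM^{-2s}\le C2^{-2s/|\eps|}$.
\end{proof}

\section{Appendix: proofs of Lemmas \ref{lem-G} and \ref{lem-R}}

\begin{proof}[Proof of Lemma \ref{lem-G}]
We may assume that $F$ lies in a single chaos. We use only the bound \eqref{c-bound}, so the proof also covers $\cG^m$. For $v,F'\in\cP$, the Cauchy--Schwarz inequality and \eqref{Fock} give
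\begin{equation}\label{G-CS}
|\<v,\cG_+F'\>|=\Big|\sum_{p,q}c(p,q)\<D_pD_qv,D_lF'\>\Big|\le\|\cN v\|\Big(\sum_l\|D_lF'\|^2{\sum_{p+q=l}}'c(p,q)^2\Big)^{1/2}.
\end{equation}
The prime restricts the sum to the pairs with a nonzero scalar product.

Let $v$ and $F'$ be in the range of $P_{8M}$, so that $\pmax,|l|<8M$. By \eqref{c-bound} and the count preceding \eqref{count}, the inner sum is at most
$$C\lambda_M^2|l|^4\big(1+\log(16M/|l|)\big)\le C\lambda_M^2|l|^{2+2s}M^{2-2s}.$$
Since $\sum_l|l|^{2+2s}\|D_lF'\|^2\le\|\Lambda^{1+s}F'\|^2$, we obtain
\begin{equation}\label{G-low}
|\<v,\cG_+F'\>|\le C\lambda_MM^{1-s}\|\cN v\|\,\|\Lambda^{1+s}F'\| .
\end{equation}
This estimate and its adjoint give the bound on $P_M\cG F$. It also gives the bound on $\Delta_K\cG_+F$ for $M\le K\le4M$.

Now let $v=\Delta_Kv$ with $K\ge8M$, and $F'=F$. A nonzero term in \eqref{G-CS} requires an eigenvalue $\nu$ of $\Lambda^2$ with
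$$K^2\le\nu+|p|^2+|q|^2<4K^2,\qquad\nu+|l|^2<M^2 .$$
This forces $K/2\le\pmin\le\pmax<2K$. The inner sum is then at most $C\lambda^2K^{-2\eps}|l|^4$, and
$$\sum_l|l|^4\|D_lF\|^2\le\|\Lambda^2F\|^2\le M^{2-2s}\|\Lambda^{1+s}F\|^2 .$$
This gives the bound on $\Delta_K\cG_+F$ for $K\ge8M$.

Finally, $|l|^2\le2(|p|^2+|q|^2)$ shows that $\cG_+^*$ at most doubles the eigenvalue of $\Lambda^2$. So for $M\ge2$ we have $(1-P_M)\cG_+^*F=\Delta_M\cG_+^*\Delta_{M/2}F$; the case $M=1$ is trivial. By the adjoint of \eqref{G-low}, the norm of this function is at most
$$C\lambda_MM^2\|\cN\Delta_{M/2}F\|\le C\lambda_MM^{1-s}\|\cN\Lambda^{1+s}F\| .$$
In all cases the total power of $1+\cN$ that is lost is at most $3/2$, which $\|\cdot\|_{1+s}$ allows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-R}]
The operator $\cR_j$ preserves each chaos. For $v$ and $F$ in the $n$-th chaos,
$$\<v,\cR_jF\>=-8\pi^2\sum_{p,q}(a_j\cdot p)(a_j\cdot q)\<D_{p+j}D_{q-j}v,D_pD_qF\> .$$
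Since $a_j\cdot p=a_j\cdot(p+j)$ and $a_j\cdot q=a_j\cdot(q-j)$, the weights can be put on either factor. By \eqref{Fock},
$$|\<v,\cR_jF\>|\le8\pi^2n\min\big\{\|v\|\,\|\Lambda^2F\|,\ \|\Lambda^2v\|\,\|F\|\big\}.$$
This proves the first assertion.

Write $K_-=\min(K,K')$ and $K_+=\max(K,K')$. From $|j|\le|p|+|p+j|$ we see that $\Delta_K\cR_j\Delta_{K'}=0$ unless $|j|<4K_+$. Hence
$$\|\cN^{1/2}\Delta_K\cR_j\Delta_{K'}F\|\le C\,{\bf 1}_{\{|j|<4K_+\}}K_-^2(K')^{-1-s}\|\Delta_{K'}F\|_{1+s}.$$
We have
$$K_-^2(KK')^{-1-s}=(K_-/K_+)^{1-s}K_+^{-2s},\qquad K^{-1}K_-^2(K')^{-1-s}\le(K_-/K_+)^{1-s}K_+^{-s},$$
and the kernel $(K_-/K_+)^{1-s}$ is bounded on $\ell^2$ by Schur's test. The first relation therefore gives \eqref{R1}. Since $\Omega_\theta(K)\ge K^2/2$ for $K\le M$, the second shows that the blocks $K\le M$ contribute at most $C|j|^{-s}\|F\|_{1+s}$ to $\|\cR_jF\|_*$. For $K>M$ we have $\Omega_\theta(K)\ge M^2/2$. So these blocks contribute at most
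$$CM^{-1}\|\cN^{3/2}\Lambda^2F\|\le CM^{-s}\|F\|_{1+s},$$
which proves \eqref{R2}.
\end{proof}

\end{document}
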